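# Multiple Levels of Service in Budget-Feasible Mechanism Design: Reaching the Divisible Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study budget-feasible procurement from agents who each offer $k$ levels of a service, when the buyer has a separable concave valuation and can afford any one agent entirely. Amanatidis, Klumper, Markakis, Schäfer and Tsikiridis gave a deterministic, truthful mechanism with approximation ratio $2+\sqrt3\approx3.73$. We give a deterministic, truthful, polynomial-time mechanism with ratio $\min\{\frac{13}{5},\,2+\frac1{k-1}\}$ for every $k\ge2$. In particular, the problem with four or more levels is strictly easier than the problem with one. We then prove that, without restrictions on running time, the best deterministic ratio for $k$ levels converges to the best ratio for divisible agents. We show that this limit is at most $79/40$, improving on $4+2\sqrt3\approx7.46$. Hence deterministic mechanisms beat the factor $2$ once $k$ exceeds an absolute constant.

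## 1 Introduction

In the procurement model of Singer [15], a buyer hires agents with private costs through a truthful mechanism whose payments must fit in a budget. We consider the two models with partial allocations studied by Amanatidis et al. [2]. In both, the buyer's value is a sum of concave functions, one per agent, and the budget covers the full service of any single agent.

**Agents with Multiple Levels of Service.** Each agent can be hired for $0,1,\dots,k$ levels. The main theorem of [2] is a deterministic $(2+\sqrt3)$-approximation for every $k$. For $k=1$, a ratio of $3$ is achievable [11] and no ratio below $1+\sqrt2$ is [9]. Amanatidis et al. ask whether having several levels makes the problem inherently harder.

**Divisible Agents.** Any fraction of a service can be bought. Here [2] obtains the ratio $4+2\sqrt3$ for concave valuations and $2$ for linear ones. No ratio below $e/(e-1)$ is possible [4].

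### 1.1 Our Contributions

Let $\rho_k$ be the infimum of the ratios of deterministic, truthful, individually rational, budget-feasible mechanisms for $k$ levels. Let $\rho_\infty$ be the same quantity for divisible agents.

- We present **Discount-&-Share**, a polynomial-time mechanism with ratio $13/5$ for $k=2$ and $2+\frac1{k-1}$ for $k\ge3$ (Theorem 3.1). Thus $\rho_k\le7/3<\rho_1$ for all $k\ge4$, which answers the question above in the negative for these $k$. The idea is to discount the $j$-th level of each agent by the factor $1-\frac{j-1}{k}$. This limits what an agent gains from owning many levels, and it costs nothing in the comparison with the optimum. A variant improves the large market guarantee of [2] from $2.62$ to $2$ (Theorem 3.2).

- For divisible agents with concave valuations, we obtain the ratio $2+\varepsilon$ in polynomial time, and we prove that $\rho_\infty\le79/40$ (Section 4).

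- We prove that $\lim_{k\to\infty}\rho_k=\rho_\infty$ (Theorem 5.1). The proof turns any divisible mechanism into a deterministic $k$-level mechanism, with a loss that vanishes as $k$ grows and does not depend on the number of agents. This conversion does not run in polynomial time.

| Setting | Ratio in [2] | This paper |
|---|---|---|
| $k=2$ | $3.73$ | $2.6$ |
| $k\ge3$ | $3.73$ | $2+\frac1{k-1}$ |
| $k\to\infty$, no time bound | $3.73$ | $\rho_\infty+o(1)$, optimal |
| Large markets | $2.62$ | $2$ |
| Divisible, concave | $7.46$ | $1.975+\varepsilon$ |

We do not improve the known bounds for $k=1$.

### 1.2 Further Related Work

Our first mechanism builds on the proportional share rule [15, 9]. Chan and Chen [8] introduced multi-unit sellers without assuming that each is fully affordable, and showed that constant ratios are then impossible. Klumper and Schäfer [13] studied divisible agents under the affordability assumption.

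Our divisible mechanism follows Anari, Goel and Nikzad [4] in scaling a fixed allocation curve by a common rate. Linear curves also appear in [11, 2]. Our conversion follows the hat-guessing approach to derandomizing auctions of Aggarwal et al. [1], and uses the rounding argument of Beck and Fiala [6]; see also [7]. Making agents nearly agree on a coarse estimate of the optimum is in the spirit of consensus estimates [10].

Recent work treats single-level agents under richer valuations [3, 12] and sellers with multidimensional costs [14]. We know of no earlier improvement of the guarantee of [2] for $k\ge2$.

## 2 Model and Preliminaries

### 2.1 The $k$-Level Model

We normalize the budget to $1$. Agent $i\in\{1,\dots,n\}$ has a private cost $c_i\in(0,1/k]$ per level. The buyer has a public, non-decreasing, concave function $v_i:\{0,\dots,k\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$. We write $m_i(j)=v_i(j)-v_i(j-1)$ and $v(\mathbf x)=\sum_iv_i(x_i)$, and we extend $v_i$ to $[0,k]$ by linear interpolation. We ignore the trivial case in which all values are zero.

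Let $\mathrm{OPT}_I$ and $\mathrm{OPT}_F$ be the maxima of $v(\mathbf x)$ subject to $\sum_ic_ix_i\le1$, over $\{0,\dots,k\}^n$ and $[0,k]^n$ respectively. A mechanism has ratio $\rho$ if it always obtains value at least $\mathrm{OPT}_I/\rho$.

An allocation rule is *monotone* if $x_i$ is non-increasing in $c_i$. We use the standard characterization.

**Theorem 2.1** ([5], following Myerson). *An allocation rule can be implemented truthfully if and only if it is monotone. In that case the smallest truthful and individually rational payments are*
$$p_i(\mathbf c)=\int_0^{1/k}x_i(\max\{b,c_i\},\mathbf c_{-i})\,db.\tag{1}$$

We always use these payments. For an integral rule, (1) pays each hired level the supremum of the bids at which it would be hired. A mechanism is *budget-feasible* if $\sum_ip_i\le1$ at every profile.

### 2.2 The Divisible Agent Model

Here $x_i\in[0,1]$ and $c_i\in(0,1]$. The valuations $\bar v_i:[0,1]\to\mathbb R_{\ge0}$ are non-decreasing and concave with $\bar v_i(0)=0$. The benchmark is the fractional optimum, and the upper limit in (1) is $1$.

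**Lemma 2.1.** *For $k>n$, a $k$-level mechanism with ratio $\rho$ yields a mechanism for $n$ divisible agents with ratio $\rho/(1-n/k)$.*

*Proof.* As in [2], run the mechanism on $v_i(j)=\bar v_i(j/k)$ with costs $c_i/k$, and divide the allocation by $k$. A change of variables in (1) shows that payments are unchanged. If $\mathbf x$ is feasible for the divisible instance, then the allocation $(\lceil(k-n)x_i\rceil)_i$ costs at most $(1-n/k)+n/k=1$. By concavity, its value is at least $(1-n/k)\sum_i\bar v_i(x_i)$. ∎

## 3 A Polynomial-Time Mechanism for Multiple Levels of Service

### 3.1 A Discounted Greedy Mechanism

An *item* is a pair $e=(i,j)$ with value $m_e=m_i(j)>0$. Its *score* is
$$\sigma_e=\frac{w_j\,m_i(j)}{c_i},\qquad\text{where } w_j=1-\frac{j-1}{k}.$$
Ties between items are always broken lexicographically.

> **Mechanism 1: Discount-&-Share**, with parameter $t>1$
>
> 1. Sort the items by non-increasing score. Let $A_e$ be the total value of the items before $e$. Call $e$ *eligible* if $tA_e\le\sigma_e$.
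> 2. For $e=(i,j)$, let the *price* $\pi_e$ be the supremum of the bids $b\le1/k$ for which $e$ is eligible at $(b,\mathbf c_{-i})$.
> 3. Sort the eligible items by non-increasing value. Hire the longest prefix whose prices sum to at most $1$.
> 4. Pay according to (1).

The eligible items form a prefix of the score order. Both orders list the items of an agent by increasing level, so each agent is hired for an initial segment of her levels.

**Theorem 3.1.** *Let $t=8/5$ if $k=2$, and $t=k/(k-1)$ if $k\ge3$. Then Discount-&-Share is truthful, individually rational and budget-feasible, and it runs in time polynomial in $n$ and $k$. Its allocation $\mathbf x$ satisfies*
$$\mathrm{OPT}_F\le\min\Big\{\frac{13}5,\ 2+\frac1{k-1}\Big\}\cdot v(\mathbf x).$$

We begin with the running time. Fix $e=(i,j)$. Let $V_s$ be the value of the first $s$ items of the other agents in score order, and let $\sigma_{(s+1)}$ be the next score among them, or $0$ if there is none. Then
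$$\pi_e=\min\Big\{\frac1k,\ \frac{w_jm_e}{\min_s\max\{t(v_i(j-1)+V_s),\ \sigma_{(s+1)}\}}\Big\},$$
where division by zero gives $+\infty$. As a function of any one bid, each price is therefore piecewise linear with polynomially many pieces. The thresholds in (1) can be found by scanning these pieces.

**Lemma 3.1.** *For every $t>1$, the mechanism is monotone and budget-feasible.*

*Proof.* Suppose agent $i$ raises her bid. Her prices do not change, and her items can only lose eligibility. For an item $f$ of another agent, $A_f$ can only decrease, whatever its owner bids. So $f$ cannot lose eligibility, and $\pi_f$ cannot decrease.

Let $e=(i,j)$ be hired at the higher bid. Then $e$ and her earlier levels are eligible at both bids. The total price of the eligible items up to $e$ in the value order is no larger at the lower bid. Hence $e$ is hired there too.

An item is hired only when it is eligible, so it is paid at most its price. Step 3 gives budget-feasibility. ∎

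The next lemma explains why the discount is harmless: to use the late levels of an agent, the optimum must also pay for her early ones.

**Lemma 3.2.** *Let $P$ be a prefix of the score order with total value $V$. If every item outside $P$ has score at most $r\ge0$, then $\mathrm{OPT}_F\le V+r$.*

*Proof.* Let $\mathbf x^*$ be a fractional optimum, and suppose agent $i$ has $j$ items in $P$. If $x_i^*>j$, then concavity and $x_i^*\le k$ give
$$v_i(x_i^*)-v_i(j)\le(x_i^*-j)\,m_i(j+1)\le x_i^*\Big(1-\frac jk\Big)m_i(j+1)\le r\,c_ix_i^*.$$
The bound $v_i(x_i^*)-v_i(j)\le rc_ix_i^*$ is trivial if $x_i^*\le j$. Sum over the agents. ∎

**Lemma 3.3.** *If all eligible items are hired, then $\mathrm{OPT}_F\le(1+t)\,v(\mathbf x)$.*

*Proof.* The first ineligible item, if there is one, has score less than $t\,v(\mathbf x)$. Apply Lemma 3.2. ∎

### 3.2 Fitting the Eligible Items into the Budget

Let $G_i(r)$ be the total value of the items of agent $i$ with score strictly above $r$. Put $G_{-i}=\sum_{l\ne i}G_l$.

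**Lemma 3.4.** *For $e=(i,j)$, the number $r_e=w_jm_e/\pi_e$ satisfies $r_e\ge t\,(G_{-i}(r_e)+v_i(j-1))$.*

*Proof.* At a bid slightly below $\pi_e$, the item is eligible and its score is slightly above $r_e$. It is preceded by the earlier levels of $i$ and by all items of other agents with score above $r_e$. Let the bid tend to $\pi_e$. ∎

The main tool is the following. It bounds the total price of an agent by her proportional share.

**Lemma 3.5.** *Fix an agent $i$ with items $(i,1),\dots,(i,x)$ and a number $R\ge0$. Put $B_j=R+v_i(j)$. Suppose that $\pi_{(i,j)}\le w_jm_i(j)/B_j$ for every $j\le x$ with $m_i(j)<B_j/k$. Then $\sum_{j\le x}\pi_{(i,j)}\le v_i(x)/B_x$.*

*Proof.* Let $S_j$ be the sum of the first $j$ prices, so $S_j\le j/k$. We show $S_jB_j\le v_i(j)$ by induction, starting from $j=0$.

If $m_i(j)\ge B_j/k$, then $S_jB_j\le j\,m_i(j)\le v_i(j)$ by concavity. Otherwise,
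$$S_jB_j=S_{j-1}B_{j-1}+S_{j-1}m_i(j)+\pi_{(i,j)}B_j\le v_i(j-1)+\Big(\frac{j-1}k+w_j\Big)m_i(j)=v_i(j).\qquad∎$$

**Lemma 3.6.** *For $t=k/(k-1)$, the prices of the eligible items sum to at most $1$.*

*Proof.* Let $u_i$ be the eligible value of agent $i$, and let $V=\sum_iu_i$. Let $f$ be the last eligible item in score order, and put $L=\min\{V,\sigma_f\}$.

We claim that an agent with $u_i\le L$ has total price at most $u_i/L$. Apply Lemma 3.5 with $R=L-u_i$. To check its hypothesis, let $e=(i,j)$ be eligible with $m_e<B_j/k$. We need $r_e\ge B_j$.

- If $r_e\ge\sigma_f$, then $r_e\ge L\ge B_j$.
- If $r_e<\sigma_f$, then $G_{-i}(r_e)\ge V-u_i\ge R$. Lemma 3.4 gives $r_e\ge t(B_j-m_e)\ge B_j$.

This proves the claim. We distinguish two cases.

*Case 1: $L=V$.* Sum the claim over all agents.

*Case 2: $L=\sigma_f<V$.* Write $f=(a,j)$. From $tA_f\le L<A_f+m_f$ we get $m_f>A_f/(k-1)$. Hence
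$$\sum_{i\ne a}u_i\le A_f-(j-1)m_f\le\frac{k-j}{k-1}A_f\le\frac{k-j}{k}L.$$
By the claim, the agents other than $a$ have total price at most $(k-j)/k$. Agent $a$ has $j$ eligible items, of total price at most $j/k$. ∎

Lemmata 3.1, 3.3 and 3.6 prove Theorem 3.1 for $k\ge3$. For $k=2$ and $t=8/5$, Step 3 may discard items. Appendix A shows that the ratio $13/5$ holds in that event too, which completes the proof.

**Remark 3.1.** For $k\ge3$, lowering one bid never increases another agent's allocation. No deterministic mechanism with this property beats $2+1/k$ against $\mathrm{OPT}_F$. Indeed, take $2k+1$ agents with $v_i(j)=\min\{j,1\}$ and costs just above $1/(k+1)$. At most $k$ are hired, say $j$ of them. Lower their costs to nearly zero, one at a time. No other agent becomes hired, while $\mathrm{OPT}_F$ approaches $j+k+1$.

### 3.3 Discount-&-Share for Large Markets

As in [2], the *largeness* of an instance is $\theta=\max_im_i(1)/\mathrm{OPT}_I$. The guarantee in [2] is $\frac{3+\sqrt{5+4\theta}}{2(1-\theta)}$. The next mechanism does not need to know $\theta$.

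**Theorem 3.2.** *Let $k\ge1$, and replace the eligibility test by $A_e+m_e\le\sigma_e$. The resulting mechanism is truthful, individually rational and budget-feasible. It has ratio $2/(1-\theta)$ on instances of largeness $\theta<1$.*

*Proof.* The proof of Lemma 3.1 is unchanged, and Lemma 3.4 becomes $r_e\ge G_{-i}(r_e)+v_i(j)$. In the notation of Lemma 3.6 we now have $\sigma_f\ge V$. So every eligible $e=(i,j)$ satisfies $r_e\ge V-u_i+v_i(j)$. By Lemma 3.5, agent $i$ has total price at most $u_i/V$, and all eligible items are hired.

The first ineligible item, if any, has score less than $V+\theta\,\mathrm{OPT}_I$. Lemma 3.2 gives $\mathrm{OPT}_I\le2V+\theta\,\mathrm{OPT}_I$. ∎

## 4 Mechanisms for Divisible Agents

Theorem 3.1 and Lemma 2.1, with $k$ of order $n/\varepsilon$, give the following.

**Corollary 4.1.** *For divisible agents with concave valuations, there is a deterministic, truthful, individually rational, budget-feasible mechanism with ratio $2+\varepsilon$ that runs in time polynomial in $n$ and $1/\varepsilon$.*

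We now go below $2$. Assume that each $\bar v_i$ is continuous and piecewise linear, and let $m_i(\xi)$ denote its slope at $\xi$. Integrals over $\xi$ range over the part of $[0,1]$ where this slope is positive. For $y\ge0$, write $z=(1-y/m_i(\xi))^+$ and define
$$X_i(y)=\int z\,d\xi,\qquad U_i(y)=\int m_i(\xi)\Big(z-\frac{z^3}{10}\Big)d\xi.$$
Both functions are non-increasing, and $U_i$ is $1$-Lipschitz.

> **Mechanism 2: Balance-&-Assign**
>
> 1. Let $r>0$ be the unique solution of $r=\sum_iU_i(rc_i)$.
> 2. Allocate $x_i=X_i(rc_i)$ and pay according to (1).

**Theorem 4.1.** *For piecewise linear concave valuations, Balance-&-Assign is truthful, individually rational and budget-feasible, and has ratio $79/40$. Consequently, $\rho_\infty\le79/40$.*

The second statement follows from the first. Interpolate arbitrary concave valuations linearly between the multiples of $1/k$. This never increases values, and by the proof of Lemma 2.1 it retains a fraction $1-n/k$ of the optimum. Three lemmata give the first statement.

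**Lemma 4.1.** *Balance-&-Assign is monotone.*

*Proof.* Fix $\mathbf c_{-i}$ and let $r(b)$ be the rate when $i$ bids $b$. It is continuous and non-increasing. We claim that $y(b)=b\,r(b)$ is strictly increasing, which suffices. If $b'>b$ and $y(b')\le y(b)$, then $r(b')<r(b)$. So no term of the sum in Step 1 is smaller at $b'$ than at $b$. This gives $r(b')\ge r(b)$, a contradiction. ∎

**Lemma 4.2.** *Balance-&-Assign has ratio $79/40$.*

*Proof.* For each agent take $y=rc_i$, and abbreviate $m=m_i(\xi)$. Slopes are non-increasing and $0\le z\le1$, so $\bar v_i(x_i)\ge\int mz\,d\xi$.

Let $\lambda=41/40$. Any quantity $x$ satisfies $\bar v_i(x)\le\lambda rc_ix+\int(m-\lambda rc_i)^+d\xi$. Therefore the optimum is at most
$$\lambda r+\sum_i\int(m-\lambda rc_i)^+d\xi=\sum_i\int m\Big[\lambda\Big(z-\frac{z^3}{10}\Big)+\Big(\lambda z-\frac1{40}\Big)^+\Big]d\xi.$$
If its last term vanishes, the bracket is at most $\lambda z$. Otherwise, by the AM–GM inequality, it is at most
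$$\frac{82}{40}z-\Big(\frac1{80}+\frac1{80}+\frac{z^3}{10}\Big)\le\frac{79}{40}z.\qquad∎$$

**Lemma 4.3.** *Each agent is paid at most $U_i(rc_i)/r$. Hence the mechanism is budget-feasible.*

*Proof.* Put $y=rc_i$ and $r_1=r(1)=y(1)\ge y$. For $s>y$, let $s'=\min\{s,r_1\}$, and let $\beta(s)\in[c_i,1]$ be the bid with $y(\beta(s))=s'$. Writing $z=\frac1m\int_0^m\mathbf 1[s>y]\,ds$ in (1) and exchanging integrals gives
$$p_i=\int_{m>y}\frac1m\int_y^m\beta(s)\,ds\,d\xi.\tag{2}$$

When $i$ raises her bid to $\beta=\beta(s)$, the terms of the other agents in Step 1 do not decrease. Hence $r-r(\beta)\le U_i(y)-U_i(s')\le s'-y$. Also $\beta=s'/r(\beta)\le s'/r_1$. It follows that
$$r\beta(s)\le s'+\frac{s'(s'-y)}{r_1}.$$

Fix a slope $m>y$ and let $a=\min\{m,r_1\}$. The right side is at most $(2s-y)-(s-y)(a-s)/a$ for $y\le s\le a$. It equals $(2s-y)-2(s-a)$ for $a<s\le m$. Integrating,
$$r\int_y^m\beta(s)\,ds\le m(m-y)-(m-a)^2-\frac{(a-y)^3}{6a}.$$
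Put $d=1-a/m\in[0,z]$. Using $a\le m$ and $(z-d)^3\ge z^3-3z^2d$, we obtain
$$\frac r{m^2}\int_y^m\beta(s)\,ds\le z-\frac{z^3}6+\frac{z^2d}2-d^2\le z-\frac{z^3}6+\frac{z^4}{16}\le z-\frac{z^3}{10}.$$
Substituting into (2) gives $rp_i\le U_i(y)$. ∎

## 5 Asymptotically Optimal Mechanisms for Many Levels of Service

**Theorem 5.1.** *We have $\rho_k\le\rho_\infty+O\big((\log k/k)^{1/5}\big)$ and $\lim_{k\to\infty}\rho_k=\rho_\infty$. In particular, $\rho_k<1.98$ for all sufficiently large $k$.*

A divisible allocation can be rounded with a random offset for each agent. We instead choose the offset as a function of the other bids, which preserves truthfulness. The choices are coordinated so that the errors nearly cancel at every profile. We use the following form of the Beck–Fiala argument [6].

**Lemma 5.1.** *Consider finitely many decisions, each with a probability distribution over finitely many options, and finitely many sums. Each decision contributes one term to at most $s$ of the sums, and each term varies by at most $1$ over the options. Then one option per decision can be chosen so that every sum is within $s$ of its expectation.*

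*Proof.* Call a decision *open* if its support has at least two options. Call a sum *active* if more than $s$ open decisions contribute to it. While some decision is open, there are fewer active sums than open decisions.

For each open decision, pick two options in its support and introduce a variable that shifts probability between them. Some nonzero shift preserves the expectations of all active sums. Follow it until a probability becomes zero, and repeat. The expectation of a sum changes only after at most $s$ of its decisions remain open, so it changes by at most $s$. ∎

To apply the lemma, we must reduce the number of bids per agent to a quantity that is independent of $n$ and much smaller than $k$.

*Proof of Theorem 5.1.* Lemma 2.1 gives $\rho_\infty\le\liminf_k\rho_k$, since $k$ may be chosen as a function of $n$. It remains to prove the upper bound. Logarithms are in base $2$, and all implied constants are absolute.

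Let $k$ be large, $h=\lfloor(k/\log k)^{1/5}\rfloor$ and $\rho=\rho_\infty+1/h$. Fix the valuations. Rescaling a divisible mechanism gives a monotone rule $\mathbf y(\mathbf c)\in[0,k]^n$ whose payments (1) sum to at most $1$ and whose value is at least $\mathrm{OPT}_F(\mathbf c)/\rho$. Write $\mathrm{OPT}=\mathrm{OPT}_I(\mathbf c)$ and $M=\max_iv_i(k)\le\mathrm{OPT}$.

**Step 1: Coarse bids at a given scale.** Let $Q$ be the set of the integers $\lceil2^{a/h}\rceil\le k$ for $a=0,1,2,\dots$. Then $|Q|=O(h\log k)$. Rounding an integral optimum down to $Q\cup\{0\}$ gives a feasible $\mathbf q$ with $v(\mathbf q)\ge2^{-1/h}\mathrm{OPT}$.

For $d\in\mathbb Z$, let $T_i^d$ consist of $1/k$ and those of the numbers
$$2^{-a/h}\,v_i(q)/q\qquad(q\in Q,\ a\in\mathbb Z,\ |a/h-d|\le3h)$$
that lie in $(0,1/k]$. Obtain $\mathbf c^d$ by rounding each $c_i$ up to $T_i^d$. We claim that
$$|d-\log\mathrm{OPT}|\le2h\quad\Longrightarrow\quad\mathrm{OPT}_F(\mathbf c^d)\ge(1-O(1/h))\,\mathrm{OPT}.\tag{3}$$
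Remove from $\mathbf q$ the agents with $v_i(q_i)<2^{d-3h}c_iq_i$. This loses value at most $2^{d-3h}\le2^{-h}\mathrm{OPT}$. Every remaining agent satisfies
$$c_i^dq_i\le2^{1/h}c_iq_i+2^{-d-3h}v_i(q_i).$$
Their total rounded cost is thus at most $2^{1/h}+2^{-h}$. Scaling the allocation down by this factor proves (3).

**Step 2: Estimating the scale.** Define
$$g_i(d)=\max\{v_i(q):q\in Q\cup\{0\},\ 2^dc_iq\le v_i(q)\}.$$
This is non-increasing in $d$ and at most $M$. Let $d^*$ be the largest integer $d$ with $M+\sum_lg_l(d)\ge2^d$. Define $d_i$ in the same way with agent $i$ omitted from the sum. Then $d_i$ does not depend on $c_i$. Omitting one agent at most halves the left side, so
$$d_i\in\{d^*-1,\ d^*\}.\tag{4}$$

We also have $|d^*-\log\mathrm{OPT}|\le3$. For one direction, split the agents according to whether $2^{d^*+1}c_iq_i\le v_i(q_i)$. This gives
$$\mathrm{OPT}/2\le v(\mathbf q)\le\sum_ig_i(d^*+1)+2^{d^*+1}\le2^{d^*+2}.$$
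For the other direction, either $M$ or $\sum_ig_i(d^*)$ is at least $2^{d^*-1}$. The allocation defining $\sum_ig_i(d^*)$ has value at least $2^{d^*}$ times its cost, and can be scaled down if it is unaffordable. So in both cases $\mathrm{OPT}_F\ge2^{d^*-1}$. Finally $\mathrm{OPT}_F\le\mathrm{OPT}+M\le2\,\mathrm{OPT}$, because the greedy fractional optimum has at most one fractional coordinate.

**Step 3: Averaging over scales.** Define the monotone rule
$$z_i(\mathbf c)=\frac1h\sum_{d=d_i}^{d_i+h-1}y_i(\mathbf c^d).$$
By (1), the payment of the rule $\mathbf c\mapsto y_i(\mathbf c^d)$ is at most the payment that $\mathbf y$ makes to $i$ at $\mathbf c^d$. By (4), at most $h+1$ scales are used in total. So the payments of $\mathbf z$ sum to at most $1+1/h$.

All agents use the $h-1$ scales $d^*,\dots,d^*+h-2$. Concavity and (3) give
$$v(\mathbf z(\mathbf c))\ge(1-O(1/h))\,\mathrm{OPT}/\rho.$$

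**Step 4: Integral menus.** Let $\mathbf x^0$ consist of the $\lceil k/h\rceil$ levels of largest marginal value. This allocation is public and affordable. Every other level has value at most
$$\mu:=\frac hk\,v(\mathbf x^0)\le\frac hk\,\mathrm{OPT}.$$
Let $\gamma=1-3/h$. Given $\mathbf c_{-i}$, each offset $u\in[0,1)$ defines a monotone integral *menu*
$$b\mapsto\max\{x_i^0,\ \lfloor\gamma z_i(b,\mathbf c_{-i})+u\rfloor\}.$$
At any bid, changing $u$ changes the allocation by at most one level. It therefore changes the value by at most $\mu$, and the payment (1) by at most $1/k$. For uniform $u$, the expected value is at least $\gamma v_i(z_i)$. The expected payment is at most $x_i^0/k$ plus $\gamma$ times the payment of $z_i$.

**Step 5: Choosing the offsets.** Fix $d$. Let $\hat T_i=\bigcup_{d'=d}^{d+h-1}T_i^{d'}$, a set of size $O(h^3\log k)$. Obtain $\hat{\mathbf c}$ by rounding each $c_i$ up to $\hat T_i$.

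The bid $\hat c_l$ determines $g_l(d)$, $g_l(d+1)$ and $c_l^d,\dots,c_l^{d+h-1}$. Thus $\hat{\mathbf c}_{-i}$ determines whether $d_i=d$. When $d_i=d$, it also determines the finitely many menus of agent $i$. Each of these menus gives the same allocation and payment at $c_i$ as at $\hat c_i$.

Apply Lemma 5.1 as follows.

- There is one decision for each pair $(i,\hat{\mathbf c}_{-i})$ with $d_i=d$. Its options are the menus, distributed according to a uniform offset.
- There are two sums for each profile $\hat{\mathbf c}$, both over the agents with $d_i=d$. One is their total value divided by $\mu$. The other is their total payment multiplied by $k$.

A decision of agent $i$ occurs in at most $2|\hat T_i|$ sums, so we may take $s=O(h^3\log k)$.

Make these choices separately for every $d$. The final mechanism computes $d_i$ and offers agent $i$ the menu chosen for her at that scale. The menu depends only on $\mathbf c_{-i}$, so the mechanism is monotone. By (4), at most two scales occur at any profile. Since $s/k=O(h^{-2})$, the total payment is at most
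$$\Big(1-\frac3h\Big)\Big(1+\frac1h\Big)+\frac1h+\frac1k+\frac{2s}k\le1$$
for large $k$. The total value is at least $\gamma\,v(\mathbf z(\mathbf c))-2s\mu\ge(1/\rho-O(1/h))\,\mathrm{OPT}$. Together with Theorem 4.1, this proves the theorem. ∎

## 6 Conclusion and Future Work

With four or more levels, deterministic procurement is strictly easier than with one. With many levels, its best ratio approaches that of divisible agents, which lies in $[e/(e-1),\,79/40]$. We have not determined this constant, nor $\rho_k$ for any fixed $k$. Our bounds also do not decide whether $\rho_k<\rho_1$ for $k=2,3$. Finally, it would be interesting to beat the factor $2$ for large $k$ deterministically in polynomial time.

## Appendix A. Discount-&-Share for Two Levels of Service

**Lemma A.1.** *Let $k=2$ and $t=8/5$. If some eligible item is not hired, then $\mathrm{OPT}_F\le\frac{13}5v(\mathbf x)$.*

*Proof.* Let $C$ be the set of hired items and $S$ their total price. Let $q$ be the next eligible item in the value order, and let $m$ be its value. Then $S+\pi_q>1$. Prices are at most $1/2$, so $C$ has at least two items, each of value at least $m$.

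Scale the values so that $v(\mathbf x)=2$; then $m\le1$. Suppose for a contradiction that $\mathrm{OPT}_F>26/5$, and put $\bar r=2t=16/5$.

**Prices.** Lemma 3.2 gives $\mathrm{OPT}_F\le A_e+\sigma_e\le\frac{13}8\sigma_e$ for every eligible $e$. So all eligible items have score above $\bar r$.

Let $u_i$ be the hired value of agent $i$. For $r\le\bar r$, put $D_i(r)=G_i(r)-u_i$, $D=\sum_iD_i$ and $D_{-i}=D-D_i$. Each $D_i$ is non-negative and non-increasing, and it is at least $m$ for the owner of $q$. We bound the prices of three kinds of items.

*The item $q$.* If $r_q<\bar r$, Lemma 3.4 would give $r_q\ge2t=\bar r$. So $\pi_q\le\mu/\bar r$, where $\mu=m$ if $q$ is a first level and $\mu=m/2$ otherwise.

*A hired second level $e$.* Its value $s$ lies in $[m,1]$, and $q$ belongs to another agent. Lemma 3.4 gives $r_e\ge\min\{\bar r,\,t(2+m-s)\}=t(2+m-s)$. Hence
$$s-\bar r\pi_e\ge\frac{s(1+m-s)}{2+m-s}\ge\frac m2.$$

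*A hired first level $(i,1)$.* Put $r_i=r_{(i,1)}$ and $\eta_i=(\bar r-r_i)^+$, and let $\eta_i=0$ for agents who are not hired. If $\eta_i>0$, then Lemma 3.4, Lemma 3.2 and the bound $\pi_{(i,1)}\le1/2$ give, respectively,
$$\tfrac58\eta_i+D_{-i}(r_i)\le u_i,\qquad\eta_i<D(r_i),\qquad m_i(1)\le\tfrac85-\tfrac12\eta_i.\tag{5}$$

**The overflow inequality.** Let $a$ and $b$ be the agents with the largest and second largest $\eta_i$. Let $\delta=m/2$ if $C$ contains a second level, and $\delta=0$ otherwise. Summing over $C$,
$$\bar rS-2\le\sum_{(i,1)\in C}\pi_{(i,1)}\eta_i-\delta\le\tfrac12(\eta_a-\eta_b)+S\eta_b-\delta.$$
Since $S>1-\mu/\bar r$ and $\eta_b<\bar r$, this yields
$$\eta_a+\big(1-\tfrac58\mu\big)\eta_b>\tfrac{12}5-2\mu+2\delta.\tag{6}$$
In particular $\eta_a>0$. If $(a,2)\notin C\cup\{q\}$, then $u_a=m_a(1)$ and $D_{-a}\ge m$. In that event (5) gives
$$\eta_a\le\tfrac89\big(\tfrac85-m\big).\tag{7}$$
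We contradict (6) in each of three cases.

*Case 1: $C\cup\{q\}$ contains no second level.* We claim that
$$\tfrac58(\eta_a+\eta_b)\le2-2m,\qquad\tfrac58\eta_a+\tfrac{13}8\eta_b\le2-m.\tag{8}$$
If $\eta_b=0$, both follow from $\frac58\eta_a\le u_a-m\le2-2m$. Otherwise, add the first inequality of (5) for $a$ and for $b$. A third agent owns $q$, and $r_a\le r_b$. So $D_{-a}(r_a)+D_{-b}(r_b)$ is at least $2m$, and also at least $D(r_b)+m>\eta_b+m$. This proves (8).

Let $\kappa=1-\frac58m$ and $\Delta=\eta_a+\kappa\eta_b-(\frac{12}5-2m)$. Inequality (6) says $\Delta>0$. Substitute (7) and (8) into the identities
$$\eta_a+\kappa\eta_b=(1-\kappa)\eta_a+\kappa(\eta_a+\eta_b)=\big(1-\tfrac{5\kappa}{13}\big)\eta_a+\tfrac{8\kappa}{13}\big(\tfrac58\eta_a+\tfrac{13}8\eta_b\big).$$
We obtain
$$\Delta\le\frac{65m^2-104m+36}{45}\qquad\text{and}\qquad\Delta\le\frac{100m^2+240m-172}{585}.$$
The first bound is negative on $[0.55,1]$ and the second on $[0,0.55]$, a contradiction.

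In the remaining cases $C\cup\{q\}$ contains a second level. Then $\mu=m/2$ or $\delta=m/2$, so (6) implies
$$\eta_a+\big(1-\tfrac5{16}m\big)\eta_b>\tfrac{12}5-m.\tag{9}$$

*Case 2: $C\cup\{q\}$ contains a second level, but not $(a,2)$.* The argument for (8), without the term from a third agent, gives $\frac58\eta_a+\frac{13}8\eta_b\le2$. If $m\le3/5$, then by (7),
$$\eta_a+\eta_b\le\tfrac8{13}(2+\eta_a)\le\tfrac{16}{13}+\tfrac{64}{117}\big(\tfrac85-m\big)<\tfrac{12}5-m.$$
If $m\ge3/5$, then $\eta_a+\eta_b\le2\eta_a\le\frac{16}9(\frac85-m)<\frac{12}5-m$. Both contradict (9).

*Case 3: $(a,2)\in C\cup\{q\}$.* Let $W=v_a(2)$, so that $u_a+D_a(r)=W$ for all $r\le\bar r$. Clearly $W\ge2m$. Also $W\le2$, because if $q=(a,2)$ then $u_a\le2-m$.

The first two inequalities of (5) give $\frac{13}8\eta_a\le W$. If $\eta_b>0$, the first gives $\frac58\eta_b\le u_b-D_a(r_b)\le2-W$. So $\frac58\eta_b\le2-W$ in any case. If $m\ge0.85$, then
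$$\eta_a+\eta_b\le\tfrac{16}5-\tfrac{64}{65}W\le\tfrac{16}5-\tfrac{128}{65}m<\tfrac{12}5-m.$$
If $m\le0.85$, use $\frac{13}8\eta_a+\frac58\eta_b\le2$. Together with $\eta_b\le\eta_a$, it gives $\eta_b\le\frac89$. Therefore
$$\eta_a+\big(1-\tfrac5{16}m\big)\eta_b\le\tfrac{16}{13}+\big(\tfrac8{13}-\tfrac5{16}m\big)\tfrac89=\tfrac{16}9-\tfrac5{18}m<\tfrac{12}5-m.$$
Both contradict (9). ∎
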